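\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite,booktabs,mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{contribution}{Contribution}

\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\fc}{\hat f}

\begin{document}

\title{Certifying Termination of Probabilistic Pushdown Automata by Rounding Up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Winkler and Katoen proved that a probabilistic pushdown automaton (pPDA)
terminates in finite expected time if and only if two simple inequalities
have a rational solution. Their proof passes through conditional runtimes
and the spectrum of a Jacobi matrix. We give a short, self-contained proof
that needs neither: iterate the equations for the return probabilities,
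round up after every step, and observe that the expected runtimes bound the
accumulated error. The resulting numbers have
$\mathcal O(\log R+\log|Q|)$ bits, where $R$ is the largest expected runtime
and $Q$ is the set of states. We also derive their characterization of
finite conditional expected runtimes from a single identity, without
Perron--Frobenius theory.
\end{abstract}

\section{Introduction}

Probabilistic pushdown automata (pPDA)~\cite{EKM04}, or equivalently
recursive Markov chains~\cite{EY09}, model programs that flip coins and call
procedures recursively. Their analysis starts from the \emph{return
probabilities}: how likely is a run from state $p$ with stack $Z$ to empty
the stack in state $q$? These numbers form the least solution of a quadratic
system $U=f(U)$, and they can be irrational.

A pPDA is \emph{positively almost-surely terminating} (PAST) if all its
expected runtimes are finite. Winkler and Katoen~\cite[Thm.~8]{WK} showed
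that this property always has a proof that can be checked in exact
arithmetic. Namely, a pPDA is PAST if and only if there are \emph{rational}
$U\ge 0$ and $r\ge\one$ with
\begin{equation}\label{eq:cert}
  f(U)\le U \qquad\text{and}\qquad M(U)\,r+\one\le r ,
\end{equation}
where the matrix $M(U)$ is built from $U$ and the transitions. We call such a
pair a \emph{certificate}. The difficulty is rationality. The true return
probabilities and expected runtimes satisfy~\eqref{eq:cert} with equality,
but nearby rational points need not satisfy it.

\subsubsection*{Contributions}
We give new proofs of this theorem and of the characterization on which its
original proof rests (see Fig.~\ref{fig:overview}).

\begin{mdframed}
\begin{contribution}
We prove directly that a pPDA is PAST iff it has a certificate. The proof
uses the Markov property and inequalities between non-negative matrices. It
shows more: $r$ can be taken integral, and any integer $N\ge4|Q|R^2$ can
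serve as the common denominator of $U$.
\end{contribution}
\end{mdframed}

\begin{mdframed}
\begin{contribution}
Independently, we give a short proof that three properties coincide:
finiteness of the runtimes conditioned on termination (cPAST),
non-singularity of the cleaned-up system, and existence of strict rational
upper-bound certificates for that system.
\end{contribution}
\end{mdframed}

\begin{figure}[t]
\centering\small
\begin{tabular}{lll}
\toprule
\emph{Statement} & \emph{In \cite{WK}} & \emph{Here}\\
\midrule
PAST iff a certificate exists & Thm.~8 & Thm.~\ref{thm:past}\\
System of expected runtimes & Thm.~7 & Rem.~\ref{rem:least}\\
Non-singular iff strict bounds exist & Thm.~4 & Thm.~\ref{thm:pps}\\
Non-singular iff cPAST & Thm.~6 & Thm.~\ref{thm:cpast}\\
Size of upper bounds & Thm.~9 & Cor.~\ref{cor:pastsize}, \ref{cor:cpastsize}\\
\bottomrule
\end{tabular}
\caption{The results of~\cite{WK} proved in this paper. No result
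of~\cite{WK} is assumed. Its certificates for lower bounds are not treated.}
\label{fig:overview}
\end{figure}

\subsubsection*{Proof techniques}
The argument in~\cite{WK} first deduces cPAST from PAST. It obtains equations
for the conditional runtimes by differentiating a system over formal power
series, and deletes the variables whose value is zero. A spectral theorem
from~\cite{EKL10} and the theory of non-negative matrices then show that the
Jacobian has spectral radius below one, which yields a rational $U$. A
separate construction with weighted pushdown automata accounts for $r$.

Our proof replaces this chain by one observation. Measure the error of an
approximation $U$ by its \emph{row sums}, that is, add up over the state in
which the stack is emptied. In this measure, $f$ multiplies the error by at
most $M(U)$, the same matrix that governs the runtimes. The runtime equation
has an additive term $\one$ to spare, and this term pays for rounding.

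\subsubsection*{Related work}
The certificate format and the equivalences above are due to Winkler and
Katoen~\cite{WK}. Their earlier paper~\cite{WKtacas} treats strongly connected
polynomial systems using Perron--Frobenius eigenvectors. The polynomial
system comes from~\cite{EKM04,EY09}, and linear equations for conditional
runtimes from~\cite{EKM05}. Our matrix notation follows queueing
theory~\cite{LR99}.

Iterating with upward rounding is not a new algorithm. Kobayashi, Dal Lago,
and Grellois~\cite{KDG20} use it to obtain sound, possibly imprecise, upper
bounds for higher-order programs. What we add is the invariant that
guarantees success for every PAST pPDA. Our soundness proof is Foster's drift
argument~\cite{Foster}, applied to a ranking function that is a matrix
interpretation in the spirit of~\cite{ADY}.

Section~\ref{sec:cpast} uses discounting, which was studied for pPDA
in~\cite{BBHK08} and appears in~\cite{WK} through generating functions. There
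we also keep the idea from~\cite{WKtacas,WK} of moving away from the least
fixed point in a direction that the Jacobian contracts. Strict upper bounds
could alternatively be extracted from the exponential tail bounds
of~\cite{BKKV15}, whose proof needs a reduction to stateless automata and
martingale concentration. Winkler's dissertation~\cite{Wthesis} was not
available to us for comparison.

\subsubsection*{Paper outline}
Section~\ref{sec:example} runs the construction on a small automaton.
Sections~\ref{sec:prelim} and~\ref{sec:past} contain the entire proof of the
main theorem. Section~\ref{sec:cpast} treats cPAST,
Section~\ref{sec:size} counts bits, and Section~\ref{sec:concl} lists open
questions.

\section{Illustrative Example}\label{sec:example}

We borrow the running example of~\cite{WK}. Its transitions are
\[
 pZ\xrightarrow{1/2}p\eps,\quad pZ\xrightarrow{1/4}q\eps,\quad
 pZ\xrightarrow{1/4}pZZ,\quad qZ\xrightarrow{1}q\eps .
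\]
From $qZ$ the run stops in $q$ after one step. The probabilities $x$ and $y$
of stopping in $p$ and in $q$ when started in $pZ$ satisfy
\[
 x=\tfrac12+\tfrac14x^2,\qquad y=\tfrac14+\tfrac14(xy+y).
\]
Their values are $x=2-\sqrt2$ and $y=\sqrt2-1$. The expected runtimes from
$pZ$ and $qZ$ are $2\sqrt2-1$ and $1$.

\subsubsection*{Rounding the probabilities}
Rounding $(x,y)$ up to multiples of $\frac1{12}$ gives
$(\frac23,\frac5{12})$. This is not yet inductive, since the second
right-hand side evaluates to $\frac{61}{144}>\frac5{12}$. So we round the
right-hand sides up and obtain $(\frac23,\frac12)$. Now they evaluate to
$(\frac{11}{18},\frac{11}{24})\le(\frac23,\frac12)$, and the process has
stopped.

\subsubsection*{Rounding the runtimes}
Four times the expected runtimes, rounded down, is $r=(7,4)$. The second
inequality in~\eqref{eq:cert} becomes
\[
 1+\tfrac14\big(7+\tfrac23\cdot7+\tfrac12\cdot4\big)\le7,\qquad 1\le4,
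\]
which holds. We have found a certificate. Theorem~\ref{thm:past} says that
this recipe succeeds for every PAST pPDA once the grid is fine enough.

\section{Preliminaries}\label{sec:prelim}

Vectors and matrices are compared and rounded entrywise, and $u\prec v$ means
strict inequality in every entry. We write $\one$ for an all-ones vector, so
$A\one$ lists the row sums of $A$. In $[0,\infty]$ we use $0\cdot\infty=0$.

\subsection{Probabilistic PDA}

A pPDA has a finite set $Q$ of states, a finite stack alphabet $\Gamma$, and
transitions $pZ\xrightarrow{a}q\alpha$, where $p,q\in Q$, $Z\in\Gamma$, and
$\alpha\in\Gamma^*$ has length at most two. Such a transition takes each
configuration $pZ\beta$ to $q\alpha\beta$ with rational probability $a$.
We store $a$ as the $(p,q)$ entry of a $Q\times Q$ matrix $P_{Z,\alpha}$.
The probabilities out of each $pZ$ sum to one, that is,
$\sum_\alpha P_{Z,\alpha}\one=\one$.

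A run stops when its stack is empty. Let $T\in\mathbb N\cup\{\infty\}$ be its
number of steps. For $\alpha\in\Gamma^*$, define a matrix $G_\alpha$ and a
vector $t_\alpha$ by
\[
 G_\alpha(p,q)=\Pr\nolimits_{p\alpha}(\text{stop in }q),\qquad
 t_\alpha(p)=\Ex_{p\alpha}[T].
\]
Thus $G_\eps=I$, $t_\eps=0$, and $G_\alpha\one\le\one$. The families
$G=(G_Z)_{Z\in\Gamma}$ and $t=(t_Z)_{Z\in\Gamma}$ consist of the return
probabilities and the expected runtimes, written $[pZ{\mid}q]$ and
$\mathsf{ert}[pZ]$ in~\cite{WK}. The pPDA is \emph{PAST} if all entries of
$t$ are finite.

\subsection{The Two Equation Systems}

For non-negative families $U=(U_Z)_{Z\in\Gamma}$ of $Q\times Q$ matrices and
$r=(r_Z)_{Z\in\Gamma}$ of vectors, put
\begin{align*}
 f(U)_Z&=P_{Z,\eps}+\sum_Y P_{Z,Y}U_Y+\sum_{Y,X}P_{Z,YX}\,U_YU_X,\\
 (M(U)r)_Z&=\sum_Y P_{Z,Y}r_Y+\sum_{Y,X}P_{Z,YX}(r_Y+U_Yr_X),
\end{align*}
where $X,Y$ range over $\Gamma$. Entry by entry, these are the
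\emph{fundamental system} and the matrix $M_\Delta$ of~\cite{WK}. Both
expressions are monotone in their arguments, and the second is linear in $r$.
We write $U\one$ for the family $(U_Z\one)_{Z\in\Gamma}$.

\begin{lemma}[First step]\label{lem:first}
$G=f(G)$ and $t=\one+M(G)\,t$.
\end{lemma}
\begin{IEEEproof}
A run from $pYX$ behaves like a run from $pY$ until the bottom symbol $X$ is
exposed. This happens in state $s$ with probability $G_Y(p,s)$, and by the
Markov property a fresh run from $sX$ follows. Hence $G_{YX}=G_YG_X$ and
$t_{YX}=t_Y+G_Yt_X$. Substitute these into the equations
$G_Z=\sum_\alpha P_{Z,\alpha}G_\alpha$ and
$t_Z=\one+\sum_\alpha P_{Z,\alpha}t_\alpha$, which come from conditioning on
the first transition.
\end{IEEEproof}

\section{Certifying PAST}\label{sec:past}

\begin{lemma}[Soundness]\label{lem:sound}
If $U\ge0$ and $r\ge0$ satisfy~\eqref{eq:cert}, then $t\le r$. Infinite
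entries are allowed in $r$.
\end{lemma}
\begin{IEEEproof}
Assign a vector to each stack by $V_\eps=0$ and $V_{Z\beta}=r_Z+U_ZV_\beta$.
Then $V_{YX\beta}=r_Y+U_Yr_X+U_YU_XV_\beta$, so
\begin{align*}
 \one+\sum_\alpha P_{Z,\alpha}V_{\alpha\beta}
 &=\one+(M(U)r)_Z+f(U)_ZV_\beta\\
 &\le r_Z+U_ZV_\beta=V_{Z\beta}.
\end{align*}
By induction on $n$, conditioning on the first transition, this gives
$\Ex_{p\alpha}[\min(T,n)]\le V_\alpha(p)$ for all configurations $p\alpha$.
Letting $n\to\infty$ yields $t_Z\le V_Z=r_Z$.
\end{IEEEproof}

The next lemma is the observation announced in the introduction.

\begin{lemma}[Propagation of errors]\label{lem:error}
If $U=G+D$ with $D\ge0$, then $(f(U)-G)\one\le M(U)(D\one)$.
\end{lemma}
\begin{IEEEproof}
Since $G=f(G)$ and $U_YU_X-G_YG_X=D_YG_X+U_YD_X$, the matrix $f(U)_Z-G_Z$
equals
\[
 \sum_Y P_{Z,Y}D_Y+\sum_{Y,X}P_{Z,YX}(D_YG_X+U_YD_X).
\]
Multiply by $\one$ on the right and use $G_X\one\le\one$.
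\end{IEEEproof}

\begin{mdframed}
\begin{theorem}[Certifying PAST]\label{thm:past}
A pPDA is PAST if and only if there are rational $U\ge0$ and $r\ge\one$ with
$f(U)\le U$ and $M(U)r+\one\le r$.

More precisely, suppose that it is PAST, let $R$ be the largest entry of $t$,
and let $N\ge4|Q|R^2$ be an integer. Then one can take $r=\lfloor4t\rfloor$
and a family $U\ge G$ with entries in $\frac1N\mathbb N$ and
$(U-G)\one\le\frac{2|Q|}{N}\,t$.
\end{theorem}
\end{mdframed}
\begin{IEEEproof}
A certificate implies PAST by Lemma~\ref{lem:sound}. Conversely, assume PAST
and put $\delta=2|Q|/N$, so that $\delta R^2\le\frac12$. Call $U$
\emph{close} if $U=G+D$ with $D\ge0$ and $D\one\le\delta t$.

If $U$ is close, then $D_Yt_X\le R\,D_Y\one\le\delta R^2\one$ for all $Y,X$.
Since $M(U)t-M(G)t$ has components $\sum_{Y,X}P_{Z,YX}D_Yt_X$,
Lemma~\ref{lem:first} gives
\begin{equation}\label{eq:slack}
 M(U)\,t\;\le\;t-\one+\delta R^2\one\;\le\;t-\tfrac12\one .
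\end{equation}

Let $\Phi(U)$ be $f(U)$ with every entry rounded up to a multiple of $1/N$.
If $U$ is close, then so is $\Phi(U)$. Indeed, $\Phi(U)\ge f(G)=G$, and
rounding adds at most $|Q|/N=\delta/2$ to each row sum. So
Lemma~\ref{lem:error} and~\eqref{eq:slack} give
\[
 (\Phi(U)-G)\one\;\le\;\delta\,M(U)\,t+\tfrac\delta2\one\;\le\;\delta t .
\]

As $\Phi$ is monotone and $G\le\Phi(G)$, the sequence
$G,\Phi(G),\Phi^2(G),\dots$ is non-decreasing. Its terms are close, hence
bounded, and from the second term on their entries lie in
$\frac1N\mathbb N$. The sequence therefore becomes constant, at a close
rational $U$ with $U=\Phi(U)\ge f(U)$. Finally,
$r=\lfloor4t\rfloor\ge\one$ satisfies
\[
 M(U)\,r+\one\;\le\;4M(U)\,t+\one\;\le\;4t-\one\;\le\;r
\]
by~\eqref{eq:slack}.
\end{IEEEproof}

\begin{remark}\label{rem:least}
For every pPDA, PAST or not, $t$ is the least solution of $r=\one+M(G)r$ over
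$[0,\infty]$. It is a solution by Lemma~\ref{lem:first}, and it is least by
Lemma~\ref{lem:sound} with $U=G$.
\end{remark}

\begin{remark}
Certificates can be made arbitrarily tight. As $N$ grows, $U$ tends to $G$.
Given $\lambda>1$, take $N$ so large that $\lambda(1-\delta R^2)>1$. The first
inequality in~\eqref{eq:slack} then gives
$M(U)(\lambda t)+\one\prec\lambda t$, so every rational $r$ near enough to
$\lambda t$ will do.
\end{remark}

\begin{remark}
One need not know $G$ to run the iteration. The sequence $\Phi^k(0)$ is
non-decreasing and stays below the family $U$ found in the proof. It stops at
some $U'\le U$ with $f(U')\le U'$, and $(U',r)$ is a certificate because $M$
is monotone.
\end{remark}

\section{cPAST and Non-singular Systems}\label{sec:cpast}

In~\cite{WK}, the results of this section are steps towards
Theorem~\ref{thm:past}. Although we did not need them, they are of interest
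in their own right, and they too have short proofs.

A \emph{positive polynomial system} (PPS) is a map
$h\colon\mathbb R_{\ge0}^J\to\mathbb R_{\ge0}^J$, with $J$ finite, whose
coordinates are polynomials with non-negative coefficients. The iterates
$h^n(0)$ are non-decreasing and stay below any $u\ge0$ with $h(u)\le u$. If
such a $u$ exists, then $h$ is \emph{feasible}, and the iterates converge to
its least fixed point $\mu\le u$. A feasible PPS is \emph{clean} if
$\mu\succ0$. It is \emph{non-singular} if $I-A$ is invertible, where
$A=h'(\mu)$ is the Jacobi matrix at $\mu$.

A \emph{discounted solution} is a family $g(z)$, $0<z<1$, with
\[
 0\le g(z)\le\mu,\qquad g(z)=z\,h(g(z)),\qquad \lim_{z\uparrow1}g(z)=\mu .
\]
Every feasible PPS has one. Indeed, $zh(\mu)\le\mu$, so $zh$ has a least
fixed point $g(z)\le\mu$. It is non-decreasing in $z$, and its limit is a
fixed point of $h$ below $\mu$, hence equal to $\mu$.

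\begin{mdframed}
\begin{theorem}[Strict upper bounds]\label{thm:pps}
Let $h$ be a feasible and clean PPS with a discounted solution $g$. The
following are equivalent:
\begin{enumerate}
\item[(a)] $h$ is non-singular.
\item[(b)] $e(z)=(\mu-g(z))/(1-z)$ has a finite limit $e$ as $z\uparrow1$.
\item[(c)] Every neighborhood of $\mu$ contains a rational $u\succ0$ with
$h(u)\prec u$.
\item[(d)] Some real $u\ge0$ satisfies $h(u)\prec u$.
\end{enumerate}
In this case $e=\mu+Ae$.
\end{theorem}
\end{mdframed}
\begin{IEEEproof}
Let $A(z)$ be the average of $h'$ over the segment from $g(z)$ to $\mu$, so
that $h(\mu)-h(g(z))=A(z)(\mu-g(z))$. Subtracting $g(z)=zh(g(z))$ from
$\mu=h(\mu)$ and dividing by $1-z$ gives
\begin{equation}\label{eq:quot}
 (I-A(z))\,e(z)=h(g(z)).
\end{equation}
As $z\uparrow1$, we have $A(z)\to A$ and $h(g(z))\to\mu$.

(a)$\Rightarrow$(b). Matrix inversion is continuous at $I-A$,
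so~\eqref{eq:quot} shows that $e(z)\to(I-A)^{-1}\mu$.

(b)$\Rightarrow$(c). We have $e\ge0$, and the limit of~\eqref{eq:quot} is
$Ae=e-\mu$. For $u=\mu+\delta e$ with $\delta>0$, therefore,
\begin{equation}\label{eq:perturb}
 h(u)=\mu+\delta Ae+\mathcal O(\delta^2)=u-\delta\mu+\mathcal O(\delta^2).
\end{equation}
Since $\mu\succ0$, we get $h(u)\prec u$ for all small $\delta$. This strict
inequality persists at rational points near $u$.

(c)$\Rightarrow$(d) is immediate.

(d)$\Rightarrow$(a), as in~\cite{WK}. From $\mu\le u$ we get
$\mu\le h(u)\prec u$, so $v=u-\mu\succ0$. All terms in the expansion of
$h(\mu+v)$ in powers of $v$ are non-negative. Hence
$\mu+Av\le h(u)\prec\mu+v$, that is, $Av\prec v$. As $A\ge0$, it is a strict
contraction in the norm $\|x\|_v=\max_j|x_j|/v_j$, and so $Ax=x$ forces
$x=0$.
\end{IEEEproof}

We now return to pPDA. Recall that $G$ is the \emph{least} fixed point of
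$f$~\cite{EKM04}. For completeness: if $f(U)\le U$, then induction on $n$,
conditioning on the first transition, bounds the probability of reaching
$q\eps$ from $pZ_1\cdots Z_k$ within $n$ steps by
$(U_{Z_1}\cdots U_{Z_k})(p,q)$. Hence $G\le U$.

Let $J$ be the set of triples $pZq$ with $G_Z(p,q)>0$. The \emph{cleaned-up}
system $\fc$ keeps the coordinates of $f$ in $J$ and sets all other variables
to zero. Since $f(G)=G$, every monomial in a coordinate of $f$ outside $J$
contains a variable outside $J$. Thus $f$ preserves vanishing outside $J$,
and it acts as $\fc$ on families that vanish there. Consequently $\fc$ is
feasible and clean with $\mu=G|_J$, and padding a solution of $\fc(u)\le u$
with zeros gives a solution of $f(U)\le U$.

The pPDA is \emph{cPAST} if $\Ex_{pZ}[T\mid\text{stop in }q]$ is finite for
every $pZq\in J$.

\begin{mdframed}
\begin{theorem}[Non-singular iff cPAST]\label{thm:cpast}
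A pPDA is cPAST if and only if $\fc$ is non-singular, and hence if and only
if $\fc(u)\prec u$ has rational solutions arbitrarily close to $\mu$.
\end{theorem}
\end{mdframed}
\begin{IEEEproof}
Put $G^z_\alpha(p,q)=\Ex_{p\alpha}[z^T;\text{ stop in }q]$, where the
semicolon restricts the expectation to the event. In the proof of
Lemma~\ref{lem:first}, the durations of the two phases add, so
$G^z_{YX}=G^z_YG^z_X$. The first transition contributes a factor $z$, so
$G^z=zf(G^z)$. Moreover, $G^z$ increases to $G$ as $z\uparrow1$. Therefore
$g(z)=G^z|_J$ is a discounted solution of $\fc$. For this choice,
\[
 e(z)_{pZq}=\Ex_{pZ}[1+z+\dots+z^{T-1};\text{ stop in }q],
\]
which tends to $\Ex_{pZ}[T;\text{ stop in }q]$ by monotone convergence. So
condition~(b) of Theorem~\ref{thm:pps} is exactly cPAST.
\end{IEEEproof}

\begin{remark}\label{rem:C}
The proof identifies $e_j/\mu_j$ as a conditional expected runtime. If
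$C\ge1$ is the largest of these, then $Ae=e-\mu\le(1-C^{-1})e$. Using the
norm $\|\cdot\|_e$, we recover the bound $1-C^{-1}$ of~\cite{WK} on the
spectral radius of $A$.
\end{remark}

\section{Complexity of Certificates}\label{sec:size}

Both constructions are explicit enough to read off their size. Throughout,
$0<\eps\le1$ is the desired accuracy.

\begin{corollary}[Size under PAST]\label{cor:pastsize}
A PAST pPDA has a certificate $(U,r)$ with $\|U-G\|_\infty\le\eps$ in which
every number has
\[
 \mathcal O\big(\log R+\log|Q|+\log\tfrac1\eps\big)
\]
bits. Every certificate contains a number with at least $\log_2R$ bits.
\end{corollary}
\begin{IEEEproof}
Apply Theorem~\ref{thm:past} with $N=\lceil4|Q|R^2/\eps\rceil$. The entries of
$U-G$ are at most $2|Q|R/N\le\eps$. So the numerators in $U$ are at most
$2N$, and the entries of $r$ are integers bounded by $4R$. The lower bound
holds because $r\ge t$ in every certificate.
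\end{IEEEproof}

For cPAST automata we recover~\cite[Thm.~9]{WK}. Assume $J\ne\emptyset$, as
otherwise $U=0$ works, and let $\mu_{\min}$ be the smallest entry of $\mu$.

\begin{corollary}[Size under cPAST]\label{cor:cpastsize}
For a cPAST pPDA there is a rational $U\ge0$ with $f(U)\le U$ and
$\|U-G\|_\infty\le\eps$ in which every number has
\[
 \mathcal O\big(\log C+\log\tfrac1{\mu_{\min}}+\log\tfrac1\eps\big)
\]
bits.
\end{corollary}
\begin{IEEEproof}
For $h=\fc$, the error term in~\eqref{eq:perturb} is exactly $\delta^2B(e)$,
where $B$ is the quadratic part of $\fc$. From $e\le C\mu$ we get
$B(e)\le C^2B(\mu)\le C^2\mu$. Take $\delta=\eps/(2C^2)$ and
$u=\mu+\delta e$. Then $\fc(u)\le u-\delta\mu/2$. Let $u'$ be $u$ rounded
down to multiples of $1/N$, where $N=\lceil2/(\delta\mu_{\min})\rceil$. Then
\[
 \fc(u')\le\fc(u)\le u-\delta\mu/2\le u' .
\]
Hence $\mu\le u'\le\mu+\delta C\one\le\mu+\eps\one$, and the numerators are at
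most $2N$. Pad $u'$ with zeros.
\end{IEEEproof}

In a PAST automaton, each expected runtime is an average of conditional ones,
so $R\le C$. Corollary~\ref{cor:pastsize} thus removes the term
$\log(1/\mu_{\min})$ from the bound of~\cite{WK} in this case. The saving can
be exponential, as the repeated squaring construction of~\cite{EY09} shows.

\begin{example}
Take states $p,q$ and symbols $Z_0,\dots,Z_n$. For $i<n$, the automaton
replaces $Z_i$ by $Z_{i+1}Z_{i+1}$ and keeps its state. It pops $Z_n$, staying
in $p$ if it is in $p$, and choosing its next state by a fair coin if it is
in $q$. Then $R=2^{n+1}-1$ and $G_{Z_0}(q,q)=2^{-2^n}$. So
$\log_2(1/\mu_{\min})\ge2^n$, whereas Corollary~\ref{cor:pastsize} gives a
certificate with $\mathcal O(n)$ bits per number.
\end{example}

\section{Conclusions and Open Questions}\label{sec:concl}

Rational certificates for PAST exist because one matrix controls both the
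expected runtimes and the errors in the return probabilities. Finite runtimes
keep the rounding errors bounded, and a bounded monotone iteration on a grid
must stop.

We leave two questions open. Can the denominator $4|Q|R^2$ be replaced by one
that is linear in $R$? And can $\mu_{\min}$ be removed from
Corollary~\ref{cor:cpastsize} for automata that are cPAST but not PAST? Our
invariant gives no information there, since some entries of $t$ are infinite.

\end{document}
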